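\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Boundary estimates for arbitrary inclusions]{Optimal boundary gradient estimates for an inclusion of arbitrary shape and conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann conductivity problem in dimensions $n\ge3$ when an inclusion of conductivity $k\ge0$ lies at a small distance $\e$ from the boundary. For a strictly convex insulator, Li and Zhao found the gradient blow-up rate $\e^{-1/2}$. We remove both the convexity and the restriction $k=0$. For $C^{2,\alpha}$ insulators with arbitrary contact sets, the rate $\e^{-1/2}$ holds if and only if the limiting matrix is connected and the two surfaces do not osculate. Under these conditions the optimal rate for all conductivities is $(\min\{k,1\}+\sqrt\e)^{-1}$. We also determine, for every $k$, the optimal bound over all $C^{1,1}$ inclusions. For insulators it is $\e^{-3/2}|\ln\e|^{-1}$ if $n=3$ and $\e^{-3/2}$ if $n\ge4$. For strictly convex insulators we identify the leading term of the gradient.
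\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the electric field in a body that contains an inclusion very near its surface, when the current through the surface is prescribed. Let $D\subset\R^n$, $n\ge3$, be a bounded domain. Let $D_1$ be a nonempty open set with $\overline{D_1}\subset D$ such that the matrix $\Omega:=D\setminus\overline{D_1}$ is connected, and suppose that $\e:=\dist(D_1,\partial D)<1/2$. For $0<\alpha<1$ and $\phi\in C^\alpha(\partial D)$ with $\int_{\partial D}\phi=0$, consider
\begin{equation}\label{pb}
\begin{cases}\dv(a\nabla u)=0&\text{in }D,\\ \partial_\nu u=\phi&\text{on }\partial D,\end{cases}
\qquad
a=\begin{cases}k\in[0,\infty)&\text{in }D_1,\\ 1&\text{in }\Omega.\end{cases}
\end{equation}
For $k=0$ this is the insulated problem, with $\partial_\nu u=0$ on $\partial D_1$, and we then extend $u$ harmonically to $D_1$. Thus in all cases $u\in H^1(D)$ is harmonic in $D_1$ and
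\begin{equation}\label{weak}
\int_Da\nabla u\cdot\nabla\varphi=\int_{\partial D}\phi\varphi\qquad\text{for all }\varphi\in H^1(D).
\end{equation}

Most earlier work deals with the interior problem, in which two inclusions approach each other. For fixed $k\in(0,\infty)$ the gradient stays bounded, by Li and Vogelius \cite{LV}. For insulators the planar rate is $\e^{-1/2}$ \cite{AKL,AKLLL}, and Bao, Li and Yin \cite{BLY} proved this upper bound in all dimensions. Li and Yang \cite{LY} improved it for $n\ge3$. The optimal exponent was found by Dong, Li and Yang \cite{DLY,DLY2}; see also \cite{LZ1}. Degenerate convex insulators are treated in \cite{Z,DYZ}. The joint dependence on $\e$ and the conductivities is known for two disks \cite{AKLLL,DL}, and Gong and Li \cite{GL} recently obtained it for two balls in $\R^3$. The length $k+\sqrt\e$ already appears in these works. We refer to \cite{DY} for a survey.

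For the boundary problem, Ammari et al.\ \cite{AKLLL} obtained optimal estimates for disks and asked what happens in three dimensions. Li and Zhao \cite{LZ} answered this for $k=0$ when a strictly convex $C^2$ inclusion approaches a single boundary point, the origin, with positive definite relative curvature. For $\alpha>1-2/n$ they proved
\begin{equation}\label{LZ}
|\nabla u(x)|\le C\|\phi\|_{C^\alpha(\partial D)}(\e+|x'|^2)^{-1/2}
\end{equation}
in the gap, where $x=(x',x_n)$. They also gave a matching lower bound when the boundaries are $C^{2,\gamma}$ and $\phi(0)\ne0$.

We address three questions left open by \eqref{LZ}: how the estimate depends on $k$, for which shapes the rate $\e^{-1/2}$ is valid, and what the optimal bound is when nothing is assumed about the shape.

As in \cite{LZ}, we first bound the gradient by a local oscillation and then bound that oscillation. Both steps need different proofs here. When $k>0$, current passes through the inclusion, and the vertical averaging of \cite{DLY,LZ} no longer gives a local equation. We instead estimate the Littlewood--Paley pieces of $u|_{\partial D_1}$ by testing \eqref{weak} with exact solutions of a flat two-layer problem. In the second step, a large contact set may locally cut the gap in two, so the Harnack argument of \cite{LY,LZ} is unavailable. We use a Hardy inequality and a local maximum principle, together with a regularized form of the logarithmic auxiliary function from the lower bound in \cite{LZ}.

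We always assume that $D$ and $D_1$ satisfy interior and exterior ball conditions with a fixed radius $R_0$; that is, they are uniformly $C^{1,1}$. Put $\kappa=\min\{k,1\}$, $d(x)=\dist(x,\partial D)$, $\|\phi\|=\|\phi\|_{C^\alpha(\partial D)}$, and
\[
\rho(z)=\kappa+\min_{p\in\partial D_1}\big(\sqrt{d(p)}+|z-p|\big),\qquad
\cO(z,r)=\inf_{m\in\R}\Big(r^{-n}\int_{D\cap B_r(z)}|u-m|^2\Big)^{1/2}.
\]
The function $\rho$ is $1$-Lipschitz, and its minimum is $\rho_*:=\kappa+\sqrt\e$. Positive constants $C,c$ may depend on $n,\alpha,D,R_0$, but never on $\e$ or $k$. We write $A\sim B$ if $cA\le B\le CA$.

Our first result needs no assumption on the shape.

\begin{prop}\label{P1}
For all $k\ge0$ and $z\in D\setminus\partial D_1$,
\[
|\nabla u(z)|\le \frac C{\rho(z)}\Big(\cO(z,\rho(z))+\|\phi\|\Big).
\]
\end{prop}

To describe an inclusion of a given shape approaching the boundary, let $D$ and $D_1^*\subset D$ be of class $C^2$, with nonempty contact set $\Sigma=\partial D\cap\partial D_1^*$. Suppose that, for small $\e$,
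\begin{equation}\label{fam}
D_1=T_\e(D_1^*),\qquad \|T_\e-\mathrm{id}\|_{C^3(\R^n)}\le C_*\e,\qquad \dist(D_1,\partial D)=\e .
\end{equation}
Translations are the basic example. In this setting constants may also depend on $D_1^*$ and $C_*$. At $p\in\Sigma$, write both surfaces as graphs over their common tangent plane and let $M(p)\ge0$ be the Hessian of the gap between them. This is the difference of the second fundamental forms. The relevant conditions are
\begin{itemize}
\item[(H1)] $\Omega^*:=D\setminus\overline{D_1^*}$ is connected;
\item[(H2)] $M(p)\neq0$ for every $p\in\Sigma$.
\end{itemize}
They hold, for example, for a solid torus resting along a circle on a flat part of $\partial D$.

\begin{prop}\label{P2}
Assume \eqref{fam}, {\rm(H1)}, and one of the following:
\begin{itemize}
\item[(a)] $\partial D$ and $\partial D_1^*$ are $C^{2,\alpha}$, and {\rm(H2)} holds;
\item[(b)] $\partial D$ and $\partial D_1^*$ are $C^2$, and $\operatorname{rank}M\ge2$ on $\Sigma$.
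\end{itemize}
Then $\cO(z,\rho(z))\le C\|\phi\|$ for all small $\e$, all $k\ge0$ and all $z\in D$.
\end{prop}

The two propositions immediately give our first main theorem.

\begin{theorem}\label{T1}
Under the assumptions of Proposition \ref{P2}, for all small $\e$, all $k\ge0$ and all $z\in D\setminus\partial D_1$,
\[
|\nabla u(z)|\le\frac{C\|\phi\|}{\rho(z)}\le\frac{C\|\phi\|}{\min\{k,1\}+\sqrt\e}.
\]
\end{theorem}

In the geometry of \cite{LZ} we have $\rho(z)\sim\kappa+\sqrt\e+|z|$. So case (b) contains \eqref{LZ} and extends it to all $k$ and all $\alpha\in(0,1)$. In that geometry we also obtain the leading term.

\begin{corollary}\label{C1}
Let $k=0$ and assume {\rm(H1)}. Suppose that the boundaries are $C^2$, $\Sigma=\{0\}$, $M:=M(0)>0$, and $D_1=D_1^*+\e e_n$, where $e_n$ is the inner normal at $0$. Then, for $x\in\Omega$ and as $\e+|x|\to0$,
\[
\nabla u(x)=-\frac{\phi(0)}{\tr M}\,\frac{(Mx',0)}{\e+\frac12Mx'\cdot x'}+o\big((\e+|x'|^2)^{-1/2}\big).
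\]
In particular, if $\lambda_{\max}$ is the largest eigenvalue of $M$, then
\[
\lim_{\e\to0}\sqrt\e\,\|\nabla u\|_{L^\infty(\Omega)}=\frac{|\phi(0)|}{\tr M}\sqrt{\frac{\lambda_{\max}}2}.
\]
\end{corollary}

The rate in Theorem \ref{T1} is optimal, and both (H1) and (H2) are necessary.

\begin{theorem}\label{T2}
Assume \eqref{fam}, with $C^2$ boundaries and $\e$ small.
\begin{itemize}
\item[(i)] If $p\in\Sigma$ and $\e^{\alpha/2}\|\phi\|\le c|\phi(p)|$, then $\|\nabla u\|_{L^\infty(D)}\ge c|\phi(p)|/(\kappa+\sqrt\e)$. For $k=0$, $D$ may be replaced by $\Omega$.
\item[(ii)] If $k=0$, $M(p)=0$ and $\phi(p)\ne0$ for some $p\in\Sigma$, then $\sqrt\e\,\|\nabla u\|_{L^\infty(\Omega)}\to\infty$ as $\e\to0$.
\item[(iii)] If $k=0$, {\rm(H2)} holds and {\rm(H1)} fails, then $\|\nabla u\|_{L^\infty(\Omega)}\ge c/\e$ for some fixed $\phi$.
\end{itemize}
Consequently, for $C^{2,\alpha}$ boundaries and $k=0$, we have $\|\nabla u\|_{L^\infty(\Omega)}=O(\e^{-1/2})$ for every $\phi$ if and only if {\rm(H1)} and {\rm(H2)} hold.
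\end{theorem}

Our last theorem gives the optimal bound over all inclusions. Set
\[
\Theta=\kappa+\e|\ln\e|\quad\text{if }n=3,\qquad\Theta=\kappa+\e\quad\text{if }n\ge4 .
\]

\begin{theorem}\label{T3}
{\rm(i)} Let $\partial D$ be connected. For every inclusion $D_1$ and every $k\ge0$,
\[
\|\nabla u\|_{L^\infty(D)}\le\frac{C\|\phi\|}{(\kappa+\sqrt\e)\,\Theta},\qquad C=C(n,\alpha,D,R_0).
\]
{\rm(ii)} For every $n\ge3$ there are a smooth convex $D$, a $C^{1,1}$ domain $D_1^*$ and a smooth $\phi$ such that, for $D_1=D_1^*+\e e_n$, all small $\e$ and all $k\ge0$,
\[
\|\nabla u\|_{L^\infty(\Omega)}\ge\frac c{(\kappa+\sqrt\e)\,\Theta}.
\]
\end{theorem}

Theorem \ref{T3} is sharp over the class of $C^{1,1}$ inclusions. We do not compute the rate for each individual degenerate contact.

Section 2 introduces local coordinates. Propositions \ref{P1} and \ref{P2} are proved in Sections 3 and 4. Section 5 contains the proofs of Corollary \ref{C1} and Theorem \ref{T2}, and Section 6 that of Theorem \ref{T3}.

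\section{Preliminaries}

By \emph{coordinates at} $p\in\partial D_1$ we mean Cartesian coordinates with origin $p$ in which $e_n$ is the inner normal of $D_1$. We write $B'_s$ for balls in $\R^{n-1}$ centered at $0'$. The ball conditions give small constants $R$ and $d_0\le R^2$ with the following properties. In $B'_{10R}\times(-10R,10R)$ we have $D_1=\{x_n>f(x')\}$, where $f(0')=0$ and $\nabla f(0')=0$. Call $p$ \emph{narrow} if $d(p)\le d_0$. For narrow $p$ the two surfaces are almost parallel, because the interior ball of $D_1$ at $p$ lies in $D$. Hence $D=\{x_n>g(x')\}$ in the same cylinder. The functions $f,g$ have bounded second derivatives and gradients at most $1/4$. We set
\[
\delta=f-g,\qquad \phi_g(x')=\phi(x',g(x'))\sqrt{1+|\nabla g|^2},\qquad U(x')=u(x',f(x')).
\]
Then $\delta\ge\e$ and $\delta(x')\sim d(x',f(x'))$. Since $\delta$ is nonnegative with bounded second derivatives, Taylor's formula gives
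\begin{equation}\label{gl}
|\nabla\delta|\le C\sqrt\delta,\qquad \sqrt{\delta(x')}+|\nabla g(x')|\le C\big(\sqrt{d(p)}+|x'|\big)\qquad\text{in }B'_{4R}.
\end{equation}
In particular $\sqrt\delta$ is Lipschitz, and so $\rho\sim\kappa+\sqrt d$ on $\partial D_1$. We may decrease $R$ and $d_0$ later without changing the constants in \eqref{gl}. Put
\begin{gather*}
Q_s=\{|x'|<s,\ |x_n-f(x')|<s\},\qquad Q_s^+=Q_s\cap D_1,\\
\Omega_s=\{|x'|<s,\ g(x')<x_n<f(x')\},
\end{gather*}
and let $\Gamma_s^+$ and $\Gamma_s^-$ be the top and bottom of $\Omega_s$. If $\sqrt{d(p)}\le s\le4R$, then $\delta\le Cs^2<s$ on $B'_s$, and $\Omega\cap Q_s=\Omega_s$.

Let $\mu=\min\{\alpha,1/2\}$. We use the standard scaled $C^{1,\mu}$ estimates for harmonic functions, in the interior and near a $C^{1,1}$ boundary portion with $C^{1,\mu}$ Dirichlet data or $C^\mu$ Neumann data \cite{GT,Lie}. For fixed $\e$ and $k$, it is classical that $u$ is Lipschitz in $D$ and $C^{1,\mu}$ up to the boundary in each phase.

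Let $Ph$ be the harmonic extension to $D_1$ of a function $h$ on $\partial D_1$. By the exterior ball condition its kernel satisfies (see \cite{GW})
\begin{equation}\label{pk}
P(x,y)\le C\dist(x,\partial D_1)\,|x-y|^{-n}.
\end{equation}
Fix $q=2+1/n$. Then, for $p\in\partial D_1$ and $s>0$,
\begin{equation}\label{pq}
\Big(s^{-n}\int_{D_1\cap B_s(p)}|Ph|^q\Big)^{1/q}\le Cs^{-(n-1)/2}\|h\|_{L^2(\partial D_1)}.
\end{equation}
Indeed, let $\|h\|_{L^2}=1$ and $\beta=(q-2)(n-1)/2<1$. We have $|Ph|^2\le P(h^2)\le C\dist(x,\partial D_1)^{1-n}$. Hence $|Ph(x)|^q\le C\int h(y)^2|x-y|^{1-\beta-n}\,dS_y$, and integration in $x$ gives \eqref{pq}.

\section{Proof of Proposition \ref{P1}}

We show that a Lipschitz bound for $u$ improves to a $C^{1,\mu}$ bound for its trace on $\partial D_1$, and that the trace controls the gradient in the gap. The Lipschitz bound is then absorbed.

\subsection{$C^{1,\mu}$ estimate of the trace}

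\begin{lemma}\label{trace}
Let $p\in\partial D_1$ and $0<t\le c\rho(p)$. If $|\nabla u|\le L$ in $D\cap Q_{3t}$, then
\[
t^\mu[\nabla U]_{C^\mu(B'_t)}\le CL',\qquad L':=L+\|\phi\|/\rho(p).
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(p)$ and use the variables $y=(x',x_n-f(x'))$. The Laplacian becomes $\dv(A(y')\nabla\,\cdot\,)$, with $A$ symmetric, uniformly elliptic and Lipschitz. We take $a=k$ for $y_n>0$ and $a=1$ for $y_n<0$. The outer boundary is $y_n=-\delta(y')$. If $p$ is not narrow, then $Q_{3t}\subset D$, and we put $\delta\equiv1$ and $\phi_g\equiv0$. Let $v$ be a $CL$-Lipschitz function on $\R^n$ equal to $u$ on $D\cap Q_{3t}$, and let $V=v(\cdot,0)$.

Let $\psi$ be a Schwartz function on $\R^{n-1}$ with $\hat\psi$ supported in $\{1/2\le|\xi|\le2\}$, and put $\psi_s=s^{1-n}\psi(\cdot/s)$. We claim that
\begin{equation}\label{lp}
I:=\int V(y')\psi_s(y'-z')\,dy'\quad\text{satisfies}\quad|I|\le C_\psi L's(s/t)^\mu
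\end{equation}
for $|z'|\le t$ and $0<s\le t$.

\emph{Step 1: a test function.} Put $z=(z',0)$, $\delta_0=\delta(z')$ and $A_0=A(z')$. Completing the square, write
\[
A_0(\xi,\tau)\cdot(\xi,\tau)=\beta\big((\tau+b\cdot\xi)^2+\sigma(\xi)^2\big),\qquad \beta\sim1,\quad|b|\le C,\quad\sigma(\xi)\sim|\xi| .
\]
Define
\[
\varphi(y)=\int e^{i\xi\cdot(y'-z'-by_n)}\frac{\hat\psi(s\xi)\,E(\xi,y_n)}{\beta\sigma\,(k+\tanh(\sigma\delta_0))}\,\frac{d\xi}{(2\pi)^{n-1}},
\]
where $E=e^{-\sigma y_n}$ for $y_n\ge0$ and $E=\cosh(\sigma(y_n+\delta_0))/\cosh(\sigma\delta_0)$ for $-\delta_0\le y_n\le0$. For $y_n<-\delta_0$ put $\varphi(y)=\varphi(y',-\delta_0)$.

In both layers $\dv(A_0\nabla\varphi)=0$. The flux $a(A_0\nabla\varphi)_n$ vanishes at $y_n=-\delta_0+$ and drops by $\psi_s(y'-z')$ across $y_n=0$. Therefore
\begin{equation}\label{id}
I=\int_{y_n>-\delta_0}aA_0\nabla v\cdot\nabla\varphi,\qquad\text{and also}\quad\int\varphi(y',-\delta_0)\,dy'=0 .
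\end{equation}
Let $m=k+\min\{1,\delta_0/s\}$ and substitute $\xi\mapsto\xi/s$. Each $\xi$-derivative of $(k+\tanh(\sigma\delta_0/s))^{-1}$ is then $O(1/m)$, and each $\xi$-derivative of $E$ and of $s\partial_nE$ is $O(e^{-c|y_n|/s})$. Integration by parts in $\xi$ gives
\begin{equation}\label{dec}
|\varphi|+s|\nabla\varphi|\le Cm^{-1}s^{2-n}\big(1+|y-z|/s\big)^{-n-3}\qquad\text{for }y_n>-\delta_0 .
\end{equation}

\emph{Step 2: the errors.} Let $\chi$ be a cutoff function supported in $Q_{3t}$, equal to $1$ on $Q_{2t}$, with $|\nabla\chi|\le C/t$. Testing \eqref{weak} with $\chi\varphi$ and using \eqref{id}, we get $I=I_1+I_2+I_3$, where
\begin{align*}
I_1&=\int_{y_n>-\delta_0}a\nabla v\cdot\big(A_0\nabla\varphi-A\nabla(\chi\varphi)\big),\\
I_2&=\int\!\!\int_{-\delta_0}^{-\delta(y')}A\nabla v\cdot\nabla(\chi\varphi)\,dy_n\,dy',\qquad
I_3=\int\phi_g(y')\,(\chi\varphi)(y',-\delta(y'))\,dy'.
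\end{align*}
We have $|A_0-\chi A|\le C|y-z|/t$ and $\int_{y_n>-\delta_0}a(1+|y-z|/s)^{-n-2}\le Cms^n$. So \eqref{dec} gives $|I_1|\le CLs^2/t$.

If $p$ is not narrow, then $I_2=I_3=0$. Otherwise $\rho\sim\kappa+\sqrt{\delta_0}$ and $s\le\rho$, whence
\begin{equation}\label{sym}
ks+\delta_0\ge c\rho s,\qquad ks+\delta_0\ge c\sqrt{\rho s\delta_0}.
\end{equation}
Let $S$ be the region over $B'_{3t}$ between $y_n=-\delta_0$ and $y_n=-\delta(y')$. On $S$ we have $\delta_0\le|y_n|+C|y'-z'|$. Since $m(1+\delta_0/s)\ge k+\delta_0/s$, \eqref{dec} implies
\begin{equation}\label{dec2}
|\varphi|+s|\nabla(\chi\varphi)|\le\frac{Cs^{3-n}}{ks+\delta_0}\big(1+|y'-z'|/s\big)^{-n-2}
\end{equation}
on $S$ and on $\{y_n=-\delta_0\}$. By \eqref{gl}, $|\delta(y')-\delta_0|\le C(\sqrt{\delta_0}|y'-z'|+|y'-z'|^2)$. With \eqref{sym} this yields
\[
\int_S|\nabla(\chi\varphi)|\le Cs\,\frac{s\sqrt{\delta_0}+s^2}{ks+\delta_0}\le Cs(s/\rho)^{1/2}.
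\]
Thus $|I_2|\le CLs(s/\rho)^{1/2}$, and we may replace $\delta(y')$ by $\delta_0$ in $I_3$ at the cost of $C\|\phi\|s(s/\rho)^{1/2}$. The function $\phi_g\,\chi(\cdot,-\delta_0)$ has $C^\mu$ seminorm at most $Ct^{-\mu}\|\phi\|$. By \eqref{id} we may subtract its value at $z'$. By \eqref{dec2} and \eqref{sym}, the remaining integral is at most
\[
C\|\phi\|(s/t)^\mu\frac{s^2}{ks+\delta_0}\le C\frac{\|\phi\|}\rho\,s(s/t)^\mu .
\]
This proves \eqref{lp}.

\emph{Step 3: summation.} Take a Littlewood--Paley decomposition $V=V_0+\sum_{i\ge0}V*\psi_{2^{-i}t}$. The low-frequency part satisfies $|\nabla^2V_0|\le CL/t$. Applying \eqref{lp} to derivatives of $\psi$ gives $|\nabla^l(V*\psi_s)|\le CL's^{1-l}(s/t)^\mu$ on $B'_t$ for $l=1,2$. To estimate $\nabla V(y')-\nabla V(z')$, use $l=1$ when $s\le|y'-z'|$ and $l=2$ otherwise, and sum.
\end{proof}

\subsection{From the trace to the gap}

\begin{lemma}\label{gap}
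Let $p$ be narrow, $\delta_0=\delta(0')$ and $2\le K\le c\delta_0^{-1/2}$. Write $\|\cdot\|^*=\|\cdot\|_{L^\infty}+\delta_0^\mu[\,\cdot\,]_{C^\mu}$. Let $w$ be harmonic in $\Omega_{K\delta_0}$ and put $w_f(x')=w(x',f(x'))$. Then, at points $x=(0',x_n)$ of the gap,
\[
|\nabla w(x)|\le C\Big(K\|\nabla w_f\|^*_{B'_{K\delta_0}}+K^{-1}\|\nabla w\|_{L^\infty(\Omega_{K\delta_0})}+\|\partial_\nu w\|^*_{\Gamma^-_{K\delta_0}}\Big).
\]
\end{lemma}

\begin{proof}
Denote the three norms by $N_1,N_2,N_3$. For small $c$, \eqref{gl} gives $|f|+|\delta-\delta_0|+|x'\cdot\nabla g|\le\delta_0/4$ on $B'_{K\delta_0}$. The function
\[
b=|x'|^2+n\big(16\delta_0^2-(x_n+3\delta_0)^2\big)
\]
therefore satisfies $\Delta b<0$ and $b\ge|x'|^2$ in $\Omega_{K\delta_0}$, and $\partial_\nu b\ge\delta_0$ on the bottom. We have $|w-w(p)|\le K\delta_0N_1$ on the top and $|w-w(p)|\le CK\delta_0N_2$ on the lateral side. By comparison,
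\[
|w-w(p)|\le K\delta_0N_1+(CN_2/K+N_3)\,b/\delta_0 .
\]
Hence $\osc_{\Omega_{2\delta_0}}w\le C\delta_0(KN_1+N_2/K+N_3)$. The ball $B_{\delta_0/10}(x)$ meets at most one of the two surfaces, and the local estimates in this ball finish the proof.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}
Let $r=c\rho(z)$ and $H=\cO(z,\rho(z))+\|\phi\|$. Choose $x\in D\cap B_r(z)\setminus\partial D_1$ at which $(r-|x-z|)^{1+n/2}|\nabla u(x)|$ is at least half of its supremum, which is finite. Put
\[
t=r-|x-z|,\qquad L=|\nabla u(x)|,\qquad H'=r^{n/2}t^{-1-n/2}H .
\]
It suffices to show that $L\le CH'$. By the choice of $x$, $|\nabla u|\le CL$ in $D\cap B_{t/2}(x)$. Also $\|\phi\|/\rho(z)\le CH'$.

Let $\theta>0$ be small. Comparing $u$ with its averages over balls of radius $\theta^2t$, we find
\begin{equation}\label{oscE}
\osc_{D\cap B_{t/4}(x)}u\le C\theta^2tL+C\theta^{-n}tH'\le C\theta tE,\qquad E:=\theta^\mu L+\theta^{-n-1}H'.
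\end{equation}
If $\dist(x,\partial D_1)\ge\theta t$, the interior or Neumann estimate in $B_{\theta t}(x)$ gives $L\le CE$.

Otherwise use coordinates at the point $p\in\partial D_1$ nearest to $x$. Lemma \ref{trace}, with $t/20$ in place of $t$, and interpolation with \eqref{oscE} give
\[
\|\nabla U\|_{L^\infty(B'_{t/20})}+(\theta t)^\mu[\nabla U]_{C^\mu(B'_{t/20})}\le CE .
\]
If $x\in D_1$ or $d(p)\ge4\theta t$, we apply the Dirichlet estimate in $B_{4\theta t}(p)$, on the side of $\partial D_1$ containing $x$. Again $L\le CE$. In the remaining case $x\in\Omega$, $p$ is narrow, and $\delta(0')\le C\theta t$. For any $K\ge2$, Lemma \ref{gap} applies once $\theta$ is small in terms of $K$, and it gives $L\le C(KE+L/K)$.

In all cases $L\le C(K\theta^\mu+K^{-1})L+CK\theta^{-n-1}H'$. Fix $K$ large and then $\theta$ small. \qed

\section{Proof of Proposition \ref{P2}}

Let $j=1$ in case (a) and $j=2$ in case (b). When $d_0$ and $\e$ are small, every narrow point $p$ is close to the compact set $\Sigma$. After decreasing $R$ and rotating $x'$, we may thus write $x'=(\xi,\zeta)\in\R^j\times\R^{n-1-j}$, with
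\begin{equation}\label{cvx}
\nabla_\xi^2\delta\ge cI,\qquad\Delta\delta\ge c\qquad\text{in }B'_{4R}.
\end{equation}
For $j=1$ this uses only (H2) and $C^2$ regularity. Fix a ball $B\Subset\Omega^*$ and let $w_B$ denote the average of $w$ over $B$. We take $R$ so small that $B$ misses $Q_{4R}$ for every narrow $p$.

\subsection{Hardy and Sobolev inequalities}
For $0<\tau<1$ put $\tilde w(x',\tau)=w(x',g+\tau\delta)$. Then
\[
dx=\delta\,dx'd\tau,\qquad|\nabla_{x'}\tilde w|\le C|\nabla w|,\qquad|\partial_\tau\tilde w|\le\delta|\nabla w|.
\]

\begin{lemma}\label{hardy}
Let $p$ be narrow and $\sqrt{d(p)}\le s\le2R$. If $w\in H^1(\Omega_s)$ vanishes on $|x'|=s$, then
\begin{gather}
\int_{\Omega_s}\frac{w^2}\delta+\int_{\Gamma_s^\pm}w^2\le C\int_{\Omega_s}|\nabla w|^2,\label{ha}\\
\Big(s^{-n-1}\int_{\Omega_s}|w|^q\Big)^{2/q}\le Cs^{1-n}\int_{\Omega_s}|\nabla w|^2.\label{so}
\end{gather}
Moreover, for all $w\in H^1(\Omega)$,
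\begin{equation}\label{po}
\|w-w_B\|_{L^2(\Omega)}+\|w-w_B\|_{L^2(\partial\Omega)}\le C\|\nabla w\|_{L^2(\Omega)}.
\end{equation}
\end{lemma}

\begin{proof}
On each line parallel to $e_1$, \eqref{cvx} and \eqref{gl} give
\[
c\int\tilde w^2\le\int\partial_1^2\delta\,\tilde w^2=-2\int\partial_1\delta\,\tilde w\,\partial_1\tilde w\le C\int\sqrt\delta\,|\tilde w||\partial_1\tilde w|.
\]
So $\int\tilde w^2\le C\int\delta|\partial_1\tilde w|^2$. Integrating in the other variables and using the trace inequality in $\tau$ proves \eqref{ha}.

Let $E=s^{1-n}\int_{\Omega_s}|\nabla w|^2$ and $Z=\sqrt\delta\,\tilde w/s$, and take averages over $B'_s\times(0,1)$. By \eqref{ha} and \eqref{gl},
\[
\fint\big(\tilde w^2+Z^2+s^2|\nabla_{x'}Z|^2+|\partial_\tau Z|^2\big)\le CE .
\]
The H\"older and Sobolev inequalities give
\[
s^{-n-1}\int_{\Omega_s}|w|^{2+\frac4n}=C\fint Z^2|\tilde w|^{\frac4n}\le C\Big(\fint|Z|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}n}\Big(\fint\tilde w^2\Big)^{\frac2n}\le CE^{1+\frac2n}.
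\]
Since $|\Omega_s|\le Cs^{n+1}$, \eqref{so} follows.

Away from narrow points the usual Sobolev and trace inequalities hold uniformly. A partition of unity therefore gives $\|w\|_{L^q(\Omega)}+\|w\|_{L^2(\partial\Omega)}\le C\|w\|_{H^1(\Omega)}$. By (H1) there is a smooth connected open set $G$ with $B\subset G\Subset\Omega^*$ and $|\Omega^*\setminus G|$ as small as we wish. For small $\e$ we then have $G\subset\Omega$ and, by H\"older's inequality, $\|w\|_{L^2(\Omega\setminus G)}\le\frac12\|w\|_{H^1(\Omega)}$. The Poincar\'e inequality in $G$ now yields \eqref{po}.
\end{proof}

\subsection{Local solutions}
In this subsection $p$ is narrow and $k+\sqrt{d(p)}\le r\le R/2$. Set
\[
\|w\|_{l,s}=\Big(s^{-n-1}\int_{\Omega_s}|w|^l+s^{-n}\int_{Q_s^+}|w|^l\Big)^{1/l}.
\]
We call $v$ a \emph{local solution in $Q_s$} if it is harmonic in $Q_s^+$ and $\int_Da\nabla v\cdot\nabla\varphi=0$ for all $\varphi$ supported in $Q_s$. The next two lemmas adapt Moser's arguments. The energy gives no uniform control inside $D_1$, so there we use the Poisson kernel.

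\begin{lemma}\label{moser}
Let $r\le s\le R$, let $v$ be a local solution in $Q_{2s}$, and let $w$ be a nonnegative convex function of $v$. Then $\sup_{D\cap Q_s}w\le C\|w\|_{2,2s}$.
\end{lemma}

\begin{proof}
Let $s\le t<t'\le2s$, $t''=(t+t')/2$ and $\sigma=s/(t'-t)$. Take a cutoff function $\chi$ supported in $Q_{t'}$ and equal to $1$ on $Q_{t''}$. Caccioppoli's inequality and $k\le s$ give
\[
s^{1-n}\int_\Omega|\nabla(\chi w)|^2\le s^{1-n}\int_Daw^2|\nabla\chi|^2\le C\sigma^2\|w\|_{2,t'}^2 .
\]
By \eqref{so}, the part of $\|w\|_{q,t}$ coming from $\Omega_t$ is at most $C\sigma\|w\|_{2,t'}$. By \eqref{ha} and \eqref{pq}, the same bound holds for $(s^{-n}\int_{Q_t^+}|P(\chi w)|^q)^{1/q}$.

The function $(w-P(\chi w))_+$ is subharmonic in $Q^+_{t''}$, is at most $w$, and vanishes on $\Gamma^+_{t''}$. Extend it by zero. The mean value inequality bounds it by $C\sigma^{n/2}\|w\|_{2,t'}$ in $Q_t^+$. Altogether,
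\[
\|w\|_{q,t}\le C\sigma^{n/2}\|w\|_{2,t'} .
\]
This applies equally to all powers $w^{(q/2)^i}$. Iteration with the radii $(1+2^{-i})s$ proves the lemma.
\end{proof}

\begin{lemma}\label{decay}
In case {\rm(b)} there is $\gamma>0$ such that every local solution $v$ in $Q_s$, $r\le s\le R$, satisfies
\[
\osc_{D\cap Q_r}v\le C(r/s)^\gamma\osc_{D\cap Q_s}v .
\]
\end{lemma}

\begin{proof}
By \eqref{gl} and \eqref{cvx}, $\sqrt\delta\ge c|\nabla_\xi\delta|\ge c|\xi|-C|\zeta|-Cr$. Hence there is a fixed $K\ge3$ such that, whenever $r\le t\le s/(8K)$, we have $\delta\sim t^2$ on
\[
\mathcal A=\{Kt<|\xi|<2Kt,\ |\zeta|<3t\}.
\]
This set is connected because $j=2$.

Suppose that $0\le v\le1$ in $D\cap Q_{8Kt}$. Replacing $v$ by $1-v$ if necessary, assume that $\tilde v\ge1/2$ on half of $\mathcal A\times(0,1)$. For $\eta>0$ let $w=(-\ln(2v+2\eta))_+$. Testing the equation with $\chi^2/(v+\eta)$, for a cutoff function $\chi$, gives
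\[
\int_{\Omega_{4Kt}}|\nabla w|^2\le Ct^{-2}\int_{D\cap Q_{8Kt}}a\le Ct^{n-1}.
\]
By the Poincar\'e inequality, $\int_{\mathcal A\times(0,1)}\tilde w^2\le Ct^{n-1}$. The proof of \eqref{ha} works line by line, so we may apply it in $\{|\zeta|<3t\}$ to $w$ times a cutoff function of $\xi$ alone. We obtain
\[
\int_{\Omega_{3t}}\frac{w^2}\delta+\int_{\Gamma_{3t}^+}w^2\le Ct^{n-1}.
\]

For $x\in Q_{2t}^+$ let $\omega^x$ be the harmonic measure of $Q^+_{3t}$. Then $\omega^x(\Gamma_{3t}^+)\ge c$, and $d\omega^x\le P(x,y)\,dS_y$ on $\Gamma_{3t}^+$. Since $2v(x)+2\eta\ge\int_{\Gamma^+_{3t}}e^{-w}d\omega^x$, Jensen's inequality gives $w(x)\le C+CP(w1_{\Gamma^+_{3t}})(x)$. By \eqref{pq}, $\|w\|_{2,2t}\le C$.

Lemma \ref{moser} now gives $w\le C$ in $D\cap Q_t$. Letting $\eta\to0$, we get $v\ge c$ there. So the oscillation decreases by a fixed factor from $Q_{8Kt}$ to $Q_t$, and we iterate.
\end{proof}

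In case (a) we set $\gamma=0$. Let $s_i=2^ir$, and let $J\ge1$ be the largest integer with $s_J\le R$. Partition $\R^n$ into
\[
S_0=Q_{s_1},\qquad S_i=Q_{s_{i+1}}\setminus Q_{s_i}\quad(0<i<J),\qquad S_J=\R^n\setminus Q_{s_J}.
\]

\begin{lemma}\label{dyadic}
Let $v\in H^1(D)$ be harmonic in $D_1$ and satisfy
\begin{equation}\label{hF}
\int_Da\nabla v\cdot\nabla\varphi=\int_{\partial\Omega}h\varphi+\int_\Omega F\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1(D).
\end{equation}
Then
\[
\inf_m\|v-m\|_{2,r}\le C\sum_{i=0}^J2^{-i\gamma}E_i,\qquad E_i^2:=s_i^{1-n}\Big(\int_{S_i\cap\partial\Omega}h^2+\int_{S_i\cap\Omega}|F|^2\Big).
\]
\end{lemma}

\begin{proof}
Let $\ell_i(\varphi)$ be the right side of \eqref{hF} with both integrals restricted to $S_i$. Let $v_i$ be harmonic in $D_1$, with $(v_i)_B=0$, and solve $\int_Da\nabla v_i\cdot\nabla\varphi=\ell_i(\varphi-\varphi_B)$. For $k=0$ we solve in $\Omega$ and extend harmonically. Since $\sum_i\ell_i(1)=0$, we have $v=v_B+\sum_iv_i$. By \eqref{po},
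\[
\|\nabla v_i\|_{L^2(\Omega)}+\|v_i\|_{L^2(\partial\Omega)}\le Cs_i^{(n-1)/2}E_i .
\]
Vertical integration in $\Omega_{s_i}$, where $\delta\le Cs_i^2$, together with \eqref{pq} gives $\|v_i\|_{2,s_i}\le CE_i$. For $i\ge1$, $v_i$ is a local solution in $Q_{s_i}$. By Lemma \ref{moser}, $|v_i|\le CE_i$ in $D\cap Q_{s_{i-1}}$. Using Lemma \ref{decay} in case (b), we get $\osc_{D\cap Q_r}v_i\le C2^{-i\gamma}E_i$. Now sum over $i$.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}\label{sub}
Assume $\|\phi\|=1$. Let $p$ attain the minimum in the definition of $\rho(z)$, and put $r=4\rho(z)$. By \eqref{weak}, \eqref{po} and \eqref{pq}, $\|u-u_B\|_{L^2(D)}\le C$. This settles the case in which $r$ is bounded below. So we may assume that $p$ is narrow and $k+\sqrt{d(p)}\le r\le R/2$. Since $B_{\rho(z)}(z)\subset Q_r$, it suffices to prove
\begin{equation}\label{goal}
\inf_m\|u-m\|_{2,r}\le C.
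\end{equation}
In case (b) this is Lemma \ref{dyadic} with $v=u$, because $E_i\le C$ and $\gamma>0$.

In case (a) we first remove the main part of the source. Let $\chi_0$ be a smooth cutoff function supported in $Q_{2R}$ and equal to $1$ on $Q_R$. Set
\begin{equation}\label{W}
\lambda=(\chi_0\delta+1-\chi_0+r^2)^{1/2},\qquad W=2\ln\lambda\quad\text{in }\overline\Omega,
\end{equation}
and extend $W$ harmonically to $D_1$. The function $\lambda^2$ is positive on $\R^n$ with bounded second derivatives. So $\lambda$ is Lipschitz and $|\nabla^l\ln\lambda|\le C\lambda^{-l}$ for $l=1,2$. For $y,y'\in\overline\Omega$,
\[
-2\ln(\lambda(y)/r)\le W(y')-W(y)\le2\ln\big(1+C|y-y'|/\lambda(y)\big).
\]
By \eqref{pk}, for $y\in\partial D_1$ it follows that $|W-W(y)|\le C\ln(2\lambda(y)/r)$ in $D\cap B_{2\lambda(y)}(y)$. Taking $y=p$, where $\lambda\sim r$, we see that $\osc_{D\cap Q_r}W\le C$. The Dirichlet estimate in $D_1\cap B_{c\lambda(y)}(y)$ also gives
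\begin{equation}\label{fluxW}
k\,\big|\nabla (W|_{D_1})\big|\le C\frac r\lambda\ln\frac{2\lambda}r\le C\Big(\frac r\lambda\Big)^{1/4}\qquad\text{on }\partial D_1 .
\end{equation}

Next let $\chi_1(x')$ be a cutoff function supported in $B'_R$ and equal to $1$ on $B'_{R/2}$. Put $X=(\chi_1\nabla\delta/\delta,0)$ in $\Omega_R$ and $X=0$ elsewhere. The vertical average $\bar\varphi=\int_0^1\tilde\varphi\,d\tau$ of a test function satisfies
\[
\nabla\bar\varphi=\int_0^1\big(\nabla_{x'}\varphi+(\nabla g+\tau\nabla\delta)\partial_n\varphi\big)d\tau,\qquad
\bar\varphi=\varphi(x',g)+\int_g^f(1-\tau)\partial_n\varphi\,dx_n .
\]
Insert these in the identity $\int\chi_1\nabla\delta\cdot\nabla\bar\varphi=-\int\dv(\chi_1\nabla\delta)\bar\varphi$ and use \eqref{gl}. The result is
\[
\int_\Omega X\cdot\nabla\varphi=-\int_{B'_R}\dv(\chi_1\nabla\delta)\,\varphi(x',g)\,dx'+\int_{\Omega_R}F_1\partial_n\varphi,\qquad|F_1|\le C\frac{|x'|+r}{\sqrt\delta}.
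\]
Moreover, $|\nabla W-X|\le C(r/\lambda)^2\delta^{-1/2}$ in $\Omega_{R/2}$. Since $\lambda\ge c\sqrt\delta$ in $\Omega_{2R}$, we also have $\|\nabla W-X\|_{L^2(\Omega)}\le C$.

Let $c_0=\phi_g(0')/\Delta\delta(0')$, which is bounded by \eqref{cvx}, and put $v=u+c_0W$. Integrating by parts in $D_1$, we see that $v$ satisfies \eqref{hF} with $\|h\|_{L^2(\partial\Omega)}+\|F\|_{L^2(\Omega)}\le C$ and
\begin{gather*}
|h|\le|\phi_g-c_0\Delta\delta|\le C|x'|^\alpha\quad\text{on }\Gamma^-_{R/2},\qquad|h|\le C(r/\lambda)^{1/4}\quad\text{on }\partial D_1,\\
\sqrt\delta\,|F|\le C\big(|x'|+r+(r/\lambda)^2\big)\quad\text{in }\Omega_{R/2}.
\end{gather*}
Here the second bound is \eqref{fluxW}. Since $\lambda\ge c|\partial_1\delta|$ and $\partial_1^2\delta\ge c$, we have $\fint_{B'_s}\lambda^{-1/2}dx'\le Cs^{-1/2}$ for $s\le R$. Hence $E_i\le C(s_i^\alpha+2^{-i/4})$ for all $i$, and $\sum_iE_i\le C$. Lemma \ref{dyadic} and the bound for $\osc_{D\cap Q_r}W$ give \eqref{goal}. \qed

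\section{Proof of Corollary \ref{C1} and Theorem \ref{T2}}

\subsection{Proof of Corollary \ref{C1}}
Fix $\phi$. Let $p\in\partial D_1$ be nearest to $x$, and put $r=\sqrt{d(p)}\sim(\e+|x'|^2)^{1/2}$. In coordinates at $p$, repeat the construction of Section \ref{sub} with $r^2$ deleted from \eqref{W}. Now $W=\ln\delta$ and $\nabla W=X$ in $\Omega_{R/2}$, and $h=0$ on $\partial D_1$ because $k=0$. The second derivatives of $\delta$ are uniformly continuous. So $E_i\le\omega(s_i)$ for a fixed bounded function $\omega$ with $\omega(0+)=0$. We are in case (b), and Lemma \ref{dyadic} gives
\[
\inf_m\|u+c_0W-m\|_{2,r}\le C\sum_i2^{-i\gamma}\omega(2^ir)=o(1)\qquad\text{as }r\to0 .
\]
In $\Omega_{cr}$ we have $\delta\sim r^2$, and $|u-U|\le Cr$ by Theorem \ref{T1}. Thus $V=U+c_0\ln\delta$ has mean oscillation $o(1)$ on $B'_{cr}$. By Lemma \ref{trace}, $[\nabla V]_{C^\mu(B'_{cr})}\le Cr^{-1-\mu}$. Interpolation gives $\nabla V(0')=o(1/r)$.

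Apply Lemma \ref{gap} to $w(y)=u(y)-\nabla U(0')\cdot y'$. For each fixed $K$ and small $r$ it yields
\[
r|\nabla w(x)|\le C\big(K(Kr)^\mu+K^{-1}+r\big).
\]
Letting $r\to0$ and then $K\to\infty$, we obtain
\[
\nabla u(x)=-c_0\frac{(\nabla\delta(0'),0)}{\delta(0')}+o(1/r).
\]
Up to $O(r^2)$, the vector $(\nabla\delta(0'),0)$ is the inner unit normal of $D$ at $(0',g(0'))$ minus that of $D_1$ at $p$. In the original coordinates it therefore equals $(Mx',0)+o(r)$. Likewise $\delta(0')=\e+\frac12Mx'\cdot x'+o(r^2)$, and $c_0\to\phi(0)/\tr M$. This proves the expansion. The limit follows from Theorem \ref{T1} and the identity
\[
\max_{x'}\frac{|Mx'|}{\e+\frac12Mx'\cdot x'}=\sqrt{\frac{\lambda_{\max}}{2\e}}.
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{T2}}
Let $p\in\Sigma$, and let $r$ be small with $r^\alpha\|\phi\|\le c|\phi(p)|$. Testing \eqref{weak} with a cutoff function for $B_r(p)$ gives
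\begin{equation}\label{low}
c|\phi(p)|r^n\le|\Omega\cap B_r(p)|\,\|\nabla u\|_{L^\infty(\Omega)}+kr^n\|\nabla u\|_{L^\infty(D_1)}.
\end{equation}
By \eqref{fam}, $|\Omega\cap B_r(p)|\le Cr^{n-1}(\e+r^2)$. The choice $r=\sqrt\e$ proves (i) for $k\le1$. For $k>1$, (i) follows from the boundary condition.

If $M(p)=0$, then $|\Omega\cap B_r(p)|\le Cr^{n-1}(\e+o(r^2))$. For $k=0$ and $r=K\sqrt\e$, \eqref{low} gives $\liminf\sqrt\e\|\nabla u\|_{L^\infty(\Omega)}\ge cK|\phi(p)|$. Since $K$ is arbitrary, (ii) follows.

For (iii), note that the closure of each component $G$ of $\Omega^*$ meets $\partial D$. Otherwise $T_\e(G)$ would be a proper component of $\Omega$. Near $\Sigma$ the set $\Omega^*$ is a union of vertical segments, so $\partial G$ contains a nonempty open piece of $\partial D\setminus\Sigma$. Take two components $G$ and $G'$. Let $\phi$ be compactly supported in two such pieces, with integral $-1$ over that of $G$ and $1$ over that of $G'$. Put
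\[
w=\min\big\{1,(\e^{-1/2}\dist(\cdot,G)-1)_+\big\}.
\]
Then $\int_{\partial D}\phi w=1$ for small $\e$.

If $x\in\Omega$ and $\sqrt\e\le\dist(x,G)\le2\sqrt\e$, we claim that $\dist(x,\Sigma)\le C\sqrt\e$. If not, consider a coordinate cylinder of size $10\sqrt\e$ about $x$. In it, $\Omega^*$ is bounded by at most two disjoint graphs, so it is connected. It meets $G$, and hence is contained in $G$. Then \eqref{fam} gives $\dist(x,G)\le C\e$, a contradiction.

Within distance $C\sqrt\e$ of $\Sigma$ we have $\delta\le C\e$, and so $|\partial_1\delta|\le C\sqrt\e$. By \eqref{cvx}, this part of $\Omega$ has volume at most $C\e^{3/2}$. Hence $\int_\Omega|\nabla w|\le C\e$, and \eqref{weak} gives $1\le C\e\|\nabla u\|_{L^\infty(\Omega)}$.

The final assertion follows from (ii), (iii) and Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T3}}

\subsection{The upper bound}
Assume $\|\phi\|=1$. We use Stampacchia's truncation lemma in the following form. If $q_0>2$ and
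\[
\|(u-l)_+\|^2_{L^{q_0}(S)}\le A\|(u-l)_+\|_{L^1(S)}\qquad\text{for all }l\ge l_0,
\]
then $u\le l_0+CA|S|^{1-2/q_0}$ on $S$. We take $q_0=2(n-1)/(n-2)$.

If $w$ vanishes on half of $\partial D$, then
\[
(\kappa+\e)\|w\|^2_{L^{q_0}(\partial D)}\le C\int_Da|\nabla w|^2 .
\]
The term with $\kappa$ comes from the trace and Poincar\'e inequalities in $D$. For the term with $\e$, stretch the collar $\{d<c\e\}\subset\Omega$ onto the connected cylinder $\partial D\times(0,1)$ and use the same inequalities there.

Test \eqref{weak} with $(u-l)_+$, for $l$ above a median of $u$ on $\partial D$, and argue likewise for $-u$. The truncation lemma, the maximum principle and Proposition \ref{P1} give
\begin{equation}\label{crude}
\osc_Du\le\frac C{\kappa+\e},\qquad|\nabla u(z)|\le\frac C{(\kappa+\e)\rho(z)} .
\end{equation}
This proves the assertion at $z$ unless
\[
n=3,\qquad\e\text{ is small},\qquad k\le\e|\ln\e|,\qquad\rho(z)\le\sqrt\e\,|\ln\e| .
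\]
In this remaining case, by Proposition \ref{P1}, it suffices to show
\begin{equation}\label{log}
\osc_{D\cap B_{\rho(z)}(z)}u\le\frac C{\e|\ln\e|}.
\end{equation}
We use an argument of Courant--Lebesgue type. Take coordinates at a point $p$ attaining the minimum in $\rho(z)$. Put $r_0=\e^{2/5}$, $r_1=\e^{1/3}$ and $\eta=\e^{-5/6}|\ln\e|$. By \eqref{crude} and the transmission condition, the normal derivative of $u|_\Omega$ on $\partial\Omega$ is bounded by $\Lambda:=C\e^{-1/2}|\ln\e|$.

Let $r_0\le r\le r_1$. Stretching $\Omega_r$ onto $B'_r\times(0,r)$ and using $\e\le\delta\le r$, we get
\[
\|w\|^2_{L^4(\Gamma_r^\pm)}\le\frac{Cr}\e\int_{\Omega_r}|\nabla w|^2
\]
for $w$ vanishing on the lateral side of $\Omega_r$. By the truncation lemma and the maximum principle, $\sup_{\Omega_r}u$ exceeds the maximum of $u$ on the lateral side by at most $C\Lambda r^2/\e\le C\eta$. The same holds for $-u$. By \eqref{crude}, $u$ varies by at most $Cr_1^2\e^{-3/2}\le C\eta$ on vertical segments of $\Omega_{r_1}$.

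Let $\omega=\osc_{\Omega_{r_0}}u$ and $w=\min\{\omega,(u-\inf_{\Omega_{r_0}}u)_+\}$. We have shown that $w$ has oscillation at least $\omega-C\eta$ on each of the curves
\[
\{(x',g(x')+t):|x'|=r\},\qquad r_0<r<r_1,\quad0<t<\e .
\]
Apply the Cauchy--Schwarz inequality on these curves, integrate in $r$ and $t$, and test \eqref{weak} with $w$. This gives
\[
c\,\e|\ln\e|\,(\omega-C\eta)_+^2\le\int_\Omega|\nabla w|^2\le\int_{\partial D}\phi w\le C\omega .
\]
Hence $\omega\le C/(\e|\ln\e|)$. Finally, by \eqref{pk}, the harmonic measure of $\partial D_1\setminus\Gamma_{r_0}^+$ seen from $D_1\cap B_{2\rho(z)}(p)$ is at most $C\rho(z)/r_0\le C\e^{1/10}|\ln\e|$. Together with \eqref{crude}, this proves \eqref{log}.

\subsection{The lower bound}
We construct two cavities under the inclusion that meet tip to tip, and drive a current from one to the other.

Let $b\in C^\infty(\mathbb S^{n-2})$ be even in $\theta_1$, with $0\le b\le1/9$ and $\{b>0\}=\{|\theta_1|>1/2\}$. Let $\chi$ be a smooth cutoff function equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Then
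\[
f_0(x')=\chi(|x'|)\,|x'|^2\,b(x'/|x'|)
\]
is $C^{1,1}$. Write $\|x\|=\max\{|x'|,|x_n|\}$ and $\mathcal C=\{\|x\|<5\}$. Take a smooth convex domain $D\subset\{x_n>0\}$ with a large flat face on $x_n=0$. Let $D_1^*\subset D$ be a $C^{1,1}$ domain with connected boundary that coincides with $\{x_n>f_0\}$ in $\mathcal C$ and touches $\partial D$ only in the interior of that face. Choose both domains symmetric in $x_1$.

Let $\phi\not\equiv0$ be smooth, odd in $x_1$, nonnegative for $x_1>0$, and supported within distance $1/10$ of $\pm e_1$. Since $\|\nabla u\|_{L^\infty(\Omega)}\ge\|\phi\|_{L^\infty}$, we may assume that $\rho_*$ is small. Then $\kappa=k$. Normalize $u$ to be odd in $x_1$. By the maximum principle, $u\ge0$ for $x_1>0$, and $H:=\max|u|$ is attained on the support of $\phi_+$.

\emph{Step 1: the voltage is large.} Let $\beta(t)=\max\{-1,\min\{1,6t\}\}$, and let $\chi_2\in C_c^\infty(\mathcal C)$ equal $1$ on $\{\|x\|\le3\}$. Put
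\[
w(x)=\chi_2(x)\,\beta\big(x_1/(|x|+\rho_*)\big).
\]
Then $|\nabla w|\le C/(|x|+\rho_*)$, and $w=\sgn x_1$ at all points of $\Omega\cap\mathcal C$ with $f_0(x')>0$ and $|x'|\ge\rho_*$. Hence
\[
\int_Da|\nabla w|^2\le Ck+C\e\int_{B'_5}\frac{dx'}{(|x'|+\rho_*)^2}+C\rho_*^{n-1}\le C\Theta .
\]
Also $\int_Da|\nabla u|^2=\int\phi u\le CH$. So $c\le\int\phi w\le C(H\Theta)^{1/2}$, that is,
\begin{equation}\label{H}
H\ge c/\Theta .
\end{equation}

For $0<r<1$ define
\[
I(r)=\int_{\mathbb S^{n-2}}\int_0^{b(\theta)}\sgn(\theta_1)\,u(r\theta,r^2\tau)\,d\tau\,d\theta .
\]
The integrand is nonnegative. On each compact subset of the connected set $\{x_1>0,\ |x'|<2,\ 0\le x_n<f_0\}$, the energy bound and the local estimates give $|\nabla u|=O(\sqrt H)$. Since $H\to\infty$ as $\rho_*\to0$, we have $u/H\to1$ locally uniformly on this set. Thus, for each fixed $r_1\in(0,1/8)$,
\begin{equation}\label{I1}
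I(r_1)/H\to c_1:=\int_{\mathbb S^{n-2}}b>0\qquad\text{as }\rho_*\to0 .
\end{equation}

\emph{Step 2: the voltage persists near the tips.} Let $\rho_*\le r_0<r_1$, and set
\[
\Phi(x)=\Big(\int_{\max\{\|x\|,r_0\}}^{r_1}t^{-n}dt\Big)_+,\qquad \mathcal P=\{0<x_n<f_0(x'),\ \rho_*<|x'|<r_1\}.
\]
For $\rho_*\le s\le1/4$, Caccioppoli's inequality gives
\begin{equation}\label{cac}
\int_{D\cap\{\|x\|<s\}}a|\nabla u|^2\le CH^2s^{n-1}.
\end{equation}
On $\mathcal P$ we have $w=\sgn x_1$, $\|x\|=|x'|$ and $dx=r^n\,d\tau\,d\theta\,dr$. Differentiating $I$ and summing \eqref{cac} over dyadic shells, we find
\[
\Big|I(r_1)-I(r_0)+\int_{\mathcal P}\nabla u\cdot\nabla(w\Phi)\Big|\le C\int_{\mathcal P}|x'|^{1-n}|\nabla u|\le CHr_1 .
\]

Let $\mathcal Z=(D\cap\{\|x\|<r_1\})\setminus\mathcal P$. For $s=2^i\rho_*\le2r_1$, $i\ge0$,
\[
\int_{\mathcal Z\cap\{\|x\|<s\}}a\le C(ks^n+\e s^{n-1}+\rho_*^{n+1})\le C\rho_*s^n .
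\]
On the shell $s/2<\|x\|<s$, and on all of $\{\|x\|<s\}$ when $s=\rho_*$, we have $|\nabla(w\Phi)|\le Cs^{-1}\max\{s,r_0\}^{1-n}$. By \eqref{cac} and the Cauchy--Schwarz inequality,
\[
\int_{\mathcal Z}a|\nabla u||\nabla(w\Phi)|\le CH\rho_*^{1/2}\sum_ss^{n-3/2}\max\{s,r_0\}^{1-n}\le CH(\rho_*/r_0)^{1/2}.
\]
Since $\Phi=0$ on the support of $\phi$, \eqref{weak} gives $\int_{\mathcal P\cup\mathcal Z}a\nabla u\cdot\nabla(w\Phi)=0$. We conclude that
\[
|I(r_1)-I(r_0)|\le CH\big(r_1+(\rho_*/r_0)^{1/2}\big),
\]
with $C$ independent of $r_0$ and $r_1$.

Fix $r_1$ small, and take $r_0=K\rho_*$ with $K$ large and fixed. By \eqref{I1}, $I(r_0)\ge c_1H/2$ once $\rho_*$ is small. On the other hand, $u(0)=0$, so $I(r_0)\le Cr_0\|\nabla u\|_{L^\infty(\Omega)}$. With \eqref{H} we obtain
\[
\|\nabla u\|_{L^\infty(\Omega)}\ge\frac{cH}{\rho_*}\ge\frac c{\rho_*\Theta}.
\]
This proves (ii). \qed

\begin{thebibliography}{99}

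\bibitem{AKLLL} H. Ammari, H. Kang, H. Lee, J. Lee and M. Lim, \emph{Optimal estimates for the electric field in two dimensions}, J. Math. Pures Appl. 88 (2007), 307--324.

\bibitem{AKL} H. Ammari, H. Kang and M. Lim, \emph{Gradient estimates for solutions to the conductivity problem}, Math. Ann. 332 (2005), 277--286.

\bibitem{BLY} E. S. Bao, Y. Y. Li and B. Yin, \emph{Gradient estimates for the perfect and insulated conductivity problems with multiple inclusions}, Comm. Partial Differential Equations 35 (2010), 1982--2006.

\bibitem{DL} H. Dong and H. G. Li, \emph{Optimal estimates for the conductivity problem by Green's function method}, Arch. Ration. Mech. Anal. 231 (2019), 1427--1453.

\bibitem{DLY} H. Dong, Y. Y. Li and Z. Yang, \emph{Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, arXiv:2110.11313.

\bibitem{DLY2} H. Dong, Y. Y. Li and Z. Yang, \emph{Gradient estimates for the insulated conductivity problem: the non-umbilical case}, arXiv:2203.10081.

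\bibitem{DY} H. Dong and Z. Yang, \emph{Recent developments on elliptic equations from composites}, arXiv:2604.03584.

\bibitem{DYZ} H. Dong, Z. Yang and H. Zhu, \emph{Gradient estimates for the insulated conductivity problem with partially flat inclusions}, arXiv:2508.12700.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GL} Y. Gong and H. G. Li, \emph{Sharp higher derivative estimates for the three-dimensional conductivity problem}, arXiv:2612.36723.

\bibitem{GW} M. Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. 37 (1982), 303--342.

\bibitem{LZ1} H. G. Li and Y. Zhao, \emph{Optimal gradient estimates for insulated conductivity problem: the case of general convex inclusions}, arXiv:2404.17201.

\bibitem{LZ} H. G. Li and Y. Zhao, \emph{Optimal boundary gradient estimates for the insulated conductivity problem}, arXiv:2409.15245.

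\bibitem{LV} Y. Y. Li and M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. 153 (2000), 91--151.

\bibitem{LY} Y. Y. Li and Z. Yang, \emph{Gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, arXiv:2012.14056.

\bibitem{Lie} G. M. Lieberman, \emph{Oblique Derivative Problems for Elliptic Equations}, World Scientific, 2013.

\bibitem{Z} Z. Zhao, \emph{Gradient estimates for the insulated conductivity problem: the case of $m$-convex inclusions}, arXiv:2204.06717.

\end{thebibliography}

\end{document}
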